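# Approximation Limits of Linear and Semidefinite Programs for Quantum Magic

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove unconditional lower bounds on the size of linear and semidefinite programs that approximate the $n$-qubit stabilizer polytope. The polytope has linear and semidefinite extension complexity $2^{n^2/2-O(n\log n)}$, essentially its number of vertices. For $0\le j\le 2n/5$, the smallest linear program that approximates the robustness of magic within a factor $2^j$ has size $2^{(n-j)^2/2\pm O(n\log n)}$. Semidefinite programs need size $2^{\Omega(n^2)}$ for every factor up to $2^{(1/2-\epsilon)n}$. Even a constant error in trace distance requires size $2^{\Omega(n\log n)}$, which is superpolynomial in the Hilbert space dimension. For such programs, these results answer two questions of Leone, Eisert and Oliviero.

The main tool for the linear bound is a large deviation estimate for an observable in a random stabilizer state.

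## 1 Introduction

The mixtures of $n$-qubit stabilizer states form a polytope $\mathrm{STAB}_n$. States outside it are called *magic*, and they are the resource that lifts Clifford circuits to universal quantum computation. A standard measure of this resource, the *robustness of magic* (Howard and Campbell, 2017), is the value of a linear program (LP) with one variable for each stabilizer state.

The input to that program is a matrix of order $d=2^n$, but there are $2^{n^2/2+O(n)}$ stabilizer states. Many polytopes with far more vertices than dimensions are projections of small LPs or semidefinite programs (SDPs). Does $\mathrm{STAB}_n$ have such a description, at least approximately?

Leone, Eisert and Oliviero (2026) showed, assuming the exponential time hypothesis (ETH), that testing membership in $\mathrm{STAB}_n$ to accuracy $1/\mathrm{poly}(d)$ takes time essentially $\exp(n^2)$. They asked whether natural approximations avoid this barrier, and whether the promise gap can be made larger. We address both questions for *all* LP and SDP formulations, with no complexity assumption.

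### 1.1 Related Work

Heinrich and Gross (2019) used symmetry to shrink the robustness LP for special inputs, and Hamaguchi, Hamada and Yoshioka (2024) developed methods to solve it for small $n$. Liu and Liu (2026) proved that $\mathrm{STAB}_n$ has doubly exponentially many facets. This concerns descriptions without auxiliary variables. The hardness result closest to ours is that of Leone et al.; on the present standing of ETH, see Brunner et al. (2026). We know of no earlier superpolynomial bound on lifts of $\mathrm{STAB}_n$.

Lifts correspond to factorizations of slack matrices (Yannakakis, 1991; Gouveia, Parrilo and Thomas, 2013). Braun, Fiorini, Pokutta and Steurer (2012) treated approximations through nested pairs of polyhedra. They bounded the nonnegative rank of a shifted slack matrix by summing a rectangle estimate whose error is inversely proportional to the shift. We use both devices. Gaussian arguments for polyhedral approximations of the positive semidefinite (PSD) cone appear in Fawzi (2021).

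Superpolynomial bounds for SDPs began with Lee, Raghavendra and Steurer (2015). They have since been strengthened for matchings (OpenAI, 2026) and for constraint satisfaction (Kothari and Lin, 2026). From Kothari and Lin we take a recursive square-root decomposition, which we reprove in Gaussian space, and a bound for pattern matrices, which we quote. Gharibian, Hecht and Rudolph (2026) study the analogous question for separable states.

### 1.2 Contribution

We prove three results.

1. **Linear programs.** Approximating the robustness of magic within a factor $2^j$, for $0\le j\le n/2$, requires an LP whose size has logarithm at least
$$\tfrac12\min\{(n-j)^2,\ n^2-4j^2\}-O(n\log n).$$
We also construct an LP whose size has logarithm at most $\frac12(n-j)^2+O(n)$. The bounds match for $j\le 2n/5$.

2. **Semidefinite programs.** For the same task, the logarithm of the size of an SDP is at least
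$$\max\{\tfrac12(n-4j)_+^2,\ \tfrac29(n-2j)^2\}-O(n\log n).$$
The leading term is optimal for $j=o(n)$. The $\exp(n^2)$ barrier therefore survives approximation factors as large as $d^{1/2-\epsilon}$.

3. **Trace distance.** An SDP that approximates $\mathrm{STAB}_n$ within trace norm $\varepsilon\le1/25$ has size $2^{\Omega(n\min\{n,\,\log(n/\varepsilon)\})}$. Hence even a constant promise gap requires size $d^{\Omega(\log\log d)}$.

These are bounds on formulations, and they do not apply to arbitrary algorithms.

### 1.3 Outline

Section 2 defines the relaxations and gives the upper bound. Section 3 proves the large deviation estimate and bounds the nonnegative and PSD ranks of a shifted Gaussian matrix. Section 4 applies these bounds to the robustness of magic and then treats trace distance.

## 2 Framework for Relaxations of the Stabilizer Polytope

### 2.1 Preliminaries

Logarithms are binary, $n$ is sufficiently large, and implied constants are absolute. We use the following standard facts about stabilizer states.

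The Hermitian Pauli operators are indexed by $\mathbb F_2^{2n}$. Two of them commute exactly when their symplectic product $[P,Q]$ is zero. Let $\mathcal P=\mathbb F_2^{2n}\setminus\{0\}$. Let $\mathcal S_n$ be the set of pure stabilizer states, viewed as projectors. Then
$$|\mathcal S_n|=2^n\prod_{i=1}^n(2^i+1)=2^{n^2/2+O(n)},\qquad \mathrm{STAB}_n=\operatorname{conv}\mathcal S_n .$$

For a Hermitian matrix $X$, put
$$v(X)=(d-1)^{-1/2}\big(\operatorname{Tr}PX\big)_{P\in\mathcal P}.$$
For $s\in\mathcal S_n$, the vector $v_s=v(s)$ is a unit vector. Its entries are $\pm(d-1)^{-1/2}$ on the nonzero elements of a Lagrangian subspace $L_s$, and zero elsewhere.

If $s$ is uniform, then $L_s$ is a uniform Lagrangian subspace. An isotropic subspace $U$ of dimension $m$ then satisfies
$$\Pr[U\subseteq L_s]=\prod_{i=n-m+1}^{n}(2^i+1)^{-1}\le 2^{-mn+m(m-1)/2}.\tag{1}$$

In the computational basis, a stabilizer vector has amplitudes of equal modulus on an affine subspace of $\mathbb F_2^n$ and vanishes elsewhere. Projecting a stabilizer vector onto an eigenspace of a Pauli operator gives a multiple of a stabilizer vector. Partial traces of stabilizer states are mixtures of stabilizer states.

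### 2.2 Relaxations and Their Size

An *LP lift of size $r$* of a convex set $K$ expresses $K$ as a linear image of an affine slice of $\mathbb R_+^r$. An *SDP lift of size $r$* uses the cone of real PSD matrices of order $r$ instead. Allowing complex Hermitian matrices changes the size by at most a factor of two.

The robustness of magic is
$$\mathcal R(X)=\min\Big\{\sum_s|c_s| : X=\sum_{s\in\mathcal S_n}c_s s\Big\}.$$
Its unit ball is $\mathcal B_n=\operatorname{conv}(\mathcal S_n\cup-\mathcal S_n)$. For $\rho\ge1$, a *$\rho$-relaxation* is a convex set $K$ with
$$\mathrm{STAB}_n\subseteq K\subseteq\rho\,\mathcal B_n .$$
Let $\mathrm{xc}_{\rm LP}(n,\rho)$ and $\mathrm{xc}_{\rm SDP}(n,\rho)$ be the least sizes of lifts of $\rho$-relaxations.

This covers programs that estimate the robustness. Suppose that $\widetilde{\mathcal R}(X)$ is the minimum of a fixed LP or SDP in which the trace-one matrix $X$ enters linearly through the right-hand side. If $\mathcal R/\rho\le\widetilde{\mathcal R}\le\mathcal R$, then bounding the objective by $1$ gives a lift of a $\rho$-relaxation, with one extra inequality.

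### 2.3 From Lifts to Factorizations

A nonnegative matrix $M$ has *nonnegative rank* at most $r$ if it is a sum of $r$ nonnegative rank-one matrices. It has *PSD rank* at most $r$ if $M(x,y)=\operatorname{Tr}(A_xB_y)$ for real PSD matrices of order $r$. We denote these ranks by $\operatorname{rank}_+$ and $\operatorname{rank}_{\rm psd}$.

We need one direction of the factorization theorem (Braun et al., 2012, Theorem 1; Gouveia et al., 2013).

**Lemma 1.** *Let $K$ have an LP or SDP lift of size $r$. Evaluate a family of affine functions that are nonnegative on $K$ at a family of points of $K$. The resulting matrix has nonnegative rank or PSD rank, respectively, at most $r+1$.*

*Proof.* Pass to the smallest face of the cone that contains the feasible slice. The slice is then strictly feasible. By conic duality, each of the affine functions equals $\langle A,Y\rangle+c$ on the slice, with $A$ in the dual cone and $c\ge0$. Choose one preimage $Y$ for each point, and use one more coordinate for $c$. ∎

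Our matrices will have rows indexed by a real vector $g$. The dual solutions form a semialgebraic family, so the factors can be chosen measurably in $g$. We always take them to be measurable.

### 2.4 A Relaxation with Fewer Vertices

**Proposition 2.** *For $0\le j\le n$, we have $\log\mathrm{xc}_{\rm LP}(n,2^j)\le\frac12(n-j)^2+O(n)$.*

*Proof.* Rounding down, assume that $j$ is an integer. The case $j=0$ follows by counting vertices. For $j\ge1$, let $\mathcal S'$ consist of the stabilizer states in whose support the first $j$ bits take at most two values. Then
$$|\mathcal S'|\le4^j|\mathcal S_{n-j+1}|=2^{(n-j)^2/2+O(n)}.$$

Decompose a unit stabilizer vector as $\psi=\sum_a u_a$, according to the value $a$ of the first $j$ bits. There are $t\le2^j$ nonzero terms, each of squared norm $1/t$. Each $u_a$, and each $u_a\pm u_b$ with $a\ne b$, is a multiple of a stabilizer vector whose state lies in $\mathcal S'$. Indeed, $u_a$ and $u_a+u_b$ arise from $\psi$ by Pauli projections, and a Pauli $Z$ changes the relative sign. Now
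$$\psi\psi^*=\sum_a u_au_a^*+\frac12\sum_{a<b}\big[(u_a+u_b)(u_a+u_b)^*-(u_a-u_b)(u_a-u_b)^*\big].$$
This is a combination of elements of $\mathcal S'$ with total absolute weight $1+\binom t2\frac2t=t$.

Thus $2^j\operatorname{conv}(\mathcal S'\cup-\mathcal S')$ is a $2^j$-relaxation. It has a lift of size $2|\mathcal S'|$. ∎

## 3 Large Deviations and Shifts of a Gaussian Matrix

In this section, $g$ is a standard Gaussian vector in $\mathbb R^{\mathcal P}$ and $s$ is an independent uniform stabilizer state. Let
$$G=\{g:\ |\langle g,v_s\rangle|\le4n\text{ for all }s\in\mathcal S_n\}.$$
This set is symmetric, and
$$\Pr[g\notin G]\le2|\mathcal S_n|e^{-8n^2}\le2^{-10n^2}.\tag{2}$$
For $\rho\ge1$, put $\lambda=4n\rho$ and
$$M_\rho(g,s)=\mathbf 1_G(g)\big(\lambda-\langle g,v_s\rangle\big)\in[0,2\lambda].$$
Increasing $\rho$ adds a constant to every row indexed by $G$. We show that both ranks remain large under exponentially large shifts.

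### 3.1 A Tail Bound for Random Stabilizer States

We first count commuting tuples.

**Lemma 3.** *Let $0\le a\le n$ be an integer, and let $W\subseteq\mathbb F_2^{2n}$ have size at most $2^{n+a}$. The number of $m$-tuples of pairwise commuting elements of $W$ is at most $(2nd)^m2^{a(a+1)/2}$.*

*Proof.* Put $w_a=nd\,\big(2/(1+1/n)\big)^a$. Then $2^{n+a}\le w_a\le nd\,2^a$. Let $F_m(a)$ be the largest number of commuting $m$-tuples in a set of size at most $w_a$. Clearly $F_0(a)=1$ and $F_m(0)\le(nd)^m$.

Let $a\ge1$ and $|W|\le w_a$. The function $\widehat W(P)=\sum_{Q\in W}(-1)^{[P,Q]}$ satisfies $\sum_P\widehat W(P)^2=d^2|W|$. So at most $(nd)^2/w_a\le nd$ elements $P$ have $\widehat W(P)>w_a/n$. Every other $P$ commutes with
$$\tfrac12\big(|W|+\widehat W(P)\big)\le w_{a-1}$$
elements of $W$. Distinguishing these two cases for the first entry of a tuple gives
$$F_m(a)\le w_aF_{m-1}(a-1)+nd\,F_{m-1}(a).$$
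The claimed bound follows by induction on $m$. ∎

For $0\le j\le n/2$, define
$$\Phi(j)=\tfrac12\min\{(n-j)^2,\ n^2-4j^2\}.$$

**Lemma 4 (Tail bound).** *For every unit vector $f\in\mathbb R^{\mathcal P}$ and every $0\le j\le n/2$,*
$$\Pr_s\big[\,|\langle f,v_s\rangle|>9n2^{-j}\,\big]\le2^{-\Phi(j)+O(n\log n)}.$$

*Proof.* The proof has three steps.

*Step 1: Intersections with a fixed set.* Let $W\subseteq\mathcal P$ have size at most $2^{n+a}$, where $a$ is an integer with $|a|\le n$. Let $1\le m\le n$.

If $|W\cap L_s|\ge2^m$, then $W\cap L_s$ contains at least $2^{m(m-1)}$ linearly independent $m$-tuples. Each such tuple is commuting. The number of commuting tuples in $W$ is bounded by Lemma 3 when $a\ge0$, and by $|W|^m$ when $a\le0$. Equation (1) and Markov's inequality give
$$\log\Pr[\,|W\cap L_s|\ge2^m\,]\le O(n\log n)-\begin{cases}\frac12(m^2-a^2),&a\ge0,\\[2pt] \frac12m^2+m|a|,&a\le0.\end{cases}\tag{3}$$

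*Step 2: Optimizing over the size of the set.* Take $m=\lceil n-j+a/2\rceil$, and suppose that $m\ge1$. The event in (3) is impossible unless $m\le\min\{n,n+a\}$, and this forces $|a|\le2j$.

For either sign of $a$, the quantity subtracted in (3) is at least
$$\tfrac12\big((n-j+|a|/2)^2-a^2\big).$$
This is concave in $|a|$. It equals $\frac12(n-j)^2$ at $|a|=0$ and $\frac12(n^2-4j^2)$ at $|a|=2j$. So the event has probability at most $2^{-\Phi(j)+O(n\log n)}$.

*Step 3: Level sets.* For $1\le i\le2n$, let $W_i=\{P:|f_P|>2^{-i/2}\}$. Then $|W_i|\le2^i$, and
$$|f_P|\le2^{-n}+\sum_{i=1}^{2n}2^{-(i-1)/2}\mathbf 1_{W_i}(P).$$
Apply Step 2 with $a=i-n$ and take a union bound. Except with the stated probability, $|W_i\cap L_s|\le2^{(n+i)/2-j+1}$ for every $i$. In that case
$$|\langle f,v_s\rangle|\le\frac1{\sqrt{d-1}}\sum_{P\in L_s\setminus\{0\}}|f_P|\le2^{-n/2}+2n\cdot4\cdot2^{-j}\le9n2^{-j}.\qquad∎$$

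### 3.2 Lower Bounds on the Nonnegative Rank

The tail bound implies that large rectangles have little correlation with $\langle g,v_s\rangle$.

**Lemma 5.** *Let $X(g,s)=a(g)b(s)$, where $a$ and $b$ take values in $[0,1]$. For $0\le j\le n/2$,*
$$\big|\mathbb E[\langle g,v_s\rangle X]\big|\le18n^22^{-j}\,\mathbb E X+2^{-\Phi(j)+O(n\log n)}.$$

*Proof.* Put $\alpha=\mathbb Ea$ and $\hat a=\mathbb E[a(g)g]$. We may assume that $\hat a\ne0$, and we write $f=\hat a/\|\hat a\|$.

We use the standard level-one inequality. Jensen's inequality under the density $a/\alpha$ gives $\exp(t\|\hat a\|/\alpha)\le e^{t^2/2}/\alpha$ for every $t>0$. Optimizing over $t$,
$$\|\hat a\|\le\alpha\sqrt{2\ln(1/\alpha)}\le2n\big(\alpha+2^{-n^2}\big).$$

The left side of the lemma is at most $\|\hat a\|\,\mathbb E\big[b(s)|\langle f,v_s\rangle|\big]$. The expectation in this product is at most $1$. By Lemma 4, it is also at most
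$$9n2^{-j}\,\mathbb Eb+2^{-\Phi(j)+O(n\log n)}.$$
The claim follows because $\Phi(j)\le n^2/2$. ∎

**Theorem 6 (Nonnegative rank of shifts).** *If $\rho=2^j$ with $0\le j\le n/2$, then*
$$\log\operatorname{rank}_+(M_\rho)\ge\Phi(j)-O(n\log n).$$

*Proof.* Define $j'$ by $2^{j'}=72n^2\lambda$, so that $j'=j+O(\log n)$. If $j'>n/2$, then $\Phi(j)=O(n\log n)$ and there is nothing to prove.

Otherwise, write $M_\rho=\sum_{i=1}^rX_i$ with nonnegative rank-one terms. Each term is bounded by $2\lambda$, so Lemma 5 applies to $X_i/(2\lambda)$. By the symmetry of $G$ and (2),
$$\mathbb EM_\rho\le\lambda,\qquad-\mathbb E[\langle g,v_s\rangle M_\rho]=\mathbb E[\mathbf 1_G\langle g,v_s\rangle^2]\ge\tfrac12 .$$
Summing Lemma 5 with parameter $j'$ over all terms gives
$$\tfrac12\le\tfrac14+2\lambda r\,2^{-\Phi(j')+O(n\log n)}.$$
Finally, $\log\lambda=O(n)$ and $\Phi(j')\ge\Phi(j)-O(n\log n)$. ∎

### 3.3 Lower Bounds on the PSD Rank

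**Theorem 7 (PSD rank of shifts).** *If $\rho=2^j$ with $0\le j\le n/2$, then*
$$\log\operatorname{rank}_{\rm psd}(M_\rho)\ge\max\big\{\tfrac12(n-4j)_+^2,\ \tfrac29(n-2j)^2\big\}-O(n\log n).$$

The test function below is a truncated likelihood ratio, as in pseudo-calibration (Barak et al., 2019). The decomposition in Step 3 is due to Kothari and Lin (2026, Section 1.2). We keep track of its trace as well as its operator norm, in order to obtain the leading constant $1/2$.

*Proof.* Write $M_\rho(g,s)/(2\lambda)=\operatorname{Tr}(A(g)B_s)$ with factors of order $r$. We may assume that $r\le2^{n^2}$.

*Step 1: Normalizing the factors.* We rescale in the manner of Briët, Dadush and Pokutta (2015). Restrict to the sum of the ranges of the $B_s$. Choose a matrix of maximum determinant in $\operatorname{conv}\{B_s\}$, and apply a congruence that makes it the identity. Apply the inverse congruence to the matrices $A(g)$. First-order optimality of the determinant gives $\operatorname{Tr}B_s\le r$ for every $s$.

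Call a PSD-valued function $A'$ *admissible* if $\operatorname{Tr}(A'(g)B_s)\le1$ for all $g$ and $s$. The function $A$ is admissible. Since $I\in\operatorname{conv}\{B_s\}$, every admissible function satisfies $\operatorname{Tr}A'(g)\le1$.

*Step 2: The test.* Fix an integer $1\le k\le n$. With $\mathrm{He}_i$ denoting the probabilists' Hermite polynomials, put
$$D_z(y)=\sum_{i=0}^{2k}\frac{z^i}{i!}\mathrm{He}_i(y),\qquad\mathcal L_z(A')=\mathbb E\big[D_z(\langle g,v_s\rangle)\operatorname{Tr}(A'(g)B_s)\big].$$
For a standard Gaussian $y$, we have $\mathbb ED_z=1$ and $\mathbb E[yD_z]=z$. For $0\le z\le9\lambda$, both $D_z$ and $yD_z$ have $L^2$ norm at most $2^{n^2+O(n\log n)}$. By (2) and Cauchy–Schwarz,
$$\mathcal L_{3\lambda}(A)=\frac{\lambda-3\lambda}{2\lambda}+o(1)=-1+o(1).\tag{4}$$

Let $T_t$ be the Ornstein–Uhlenbeck semigroup in $g$. It is self-adjoint and multiplies Hermite polynomials of degree $i$ by $e^{-it}$. Hence
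$$\mathcal L_z(T_tA')=\mathcal L_{e^{-t}z}(A').\tag{5}$$

*Step 3: Extracting smooth squares.* Put $\Lambda=2n^2$ and $\delta=1/\Lambda$. Starting from $A_0=A$, define
$$p_l=T_\delta\big(A_l^{1/2}\big),\qquad A_{l+1}=T_\delta A_l-p_l^2 .$$
The matrix $A_{l+1}$ is a conditional variance. Therefore $0\preceq A_{l+1}\preceq T_\delta A_l$, and all the $A_l$ are admissible.

If $A_l\preceq\beta^2I$ everywhere, then
$$A_{l+1}\preceq T_\delta\big[(A_l^{1/2}-\tfrac\beta2I)^2\big]\preceq\tfrac14\beta^2I .$$
So $A_\Lambda\preceq4^{-\Lambda}I$, and $\operatorname{Tr}(A_\Lambda B_s)\le2^{-3n^2}$.

Let $z_l=3\lambda e^{l\delta}$, which is less than $9\lambda$ for $l\le\Lambda$. Repeated use of (5) gives
$$\mathcal L_{3\lambda}(A)=\sum_{l=0}^{\Lambda-1}\mathcal L_{z_{l+1}}(p_l^2)+\mathcal L_{z_\Lambda}(A_\Lambda).$$
The last term is $o(1)$. By (4), there are $l$ and $z\le9\lambda$ such that $p=p_l$ satisfies
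$$\mathcal L_z(p^2)\le-1/(2\Lambda).\tag{6}$$

*Step 4: Bounding derivatives.* Let $\partial_s$ denote differentiation in $g$ along $v_s$, and put
$$h_i(g,s)=\frac1{i!}\,\partial_s^i\,p(g)B_s^{1/2}.$$
We use the $L^2$ norm over $(g,s)$ of the Frobenius norm. Gaussian integration by parts and the Leibniz rule give
$$\mathcal L_z(p^2)=\sum_{i+i'\le2k}z^{i+i'}\langle h_i,h_{i'}\rangle.\tag{7}$$
The terms with $i,i'\le k$ add up to $\|\sum_{i\le k}z^ih_i\|^2$, which is nonnegative.

To bound the other terms, put $\kappa_i=\max_s\mathbb E_{s'}|\langle v_s,v_{s'}\rangle|^i$. This sequence is nonincreasing. The Schur test, applied to the Gram kernel $\langle v_s,v_{s'}\rangle^i$, shows that every tensor $Z$ satisfies
$$\mathbb E_s\langle Z,v_s^{\otimes i}\rangle^2\le\kappa_i\|Z\|^2.\tag{8}$$

A Lagrangian has at most $4\cdot2^{u(n-u)}$ subspaces of dimension $u$. By (1), the event $\dim(L_s\cap L_{s'})=u$ thus has probability at most $4\cdot2^{-u^2/2}$. On this event, $|\langle v_s,v_{s'}\rangle|\le2^{u-n}$. Consequently
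$$\kappa_i\le4\sum_{u=0}^n2^{-u^2/2+i(u-n)}\le4(n+1)\,2^{i^2/2-in}.\tag{9}$$

For a function $\varphi$ with Hermite components $\varphi_m$,
$$\mathbb E\|\nabla^iT_\delta\varphi\|^2=\sum_{m\ge i}\frac{m!}{(m-i)!}e^{-2\delta m}\|\varphi_m\|^2\le i!\,(2\delta)^{-i}\|\varphi\|^2 .$$
We use this twice. First take $\varphi=A_l^{1/2}B_s^{1/2}$, whose norm is at most $1$ by admissibility. Then take $\varphi=A_l^{1/2}$, whose norm is also at most $1$, and combine it with (8) and $B_s\preceq rI$. The result is
$$\|h_i\|^2\le\delta^{-i}\min\{1,r\kappa_i\}.\tag{10}$$

*Step 5: Choosing $k$.* By (6), (7) and (10), there are $i\ge0$ and $i'$ with $k<i'\le2k-i$ such that
$$\rho^{\,i+i'}\min\{1,\sqrt{r\kappa_i}\}\,\sqrt{r\kappa_{i'}}\ge2^{-O(n\log n)}.\tag{11}$$
We make two choices of $k$. If either choice is less than $1$, the corresponding bound in the theorem is trivial.

First take $k=\lfloor n-4j\rfloor$. The left side of (11) is at most $\rho^{2k}\sqrt{r\kappa_k}$. By (9),
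$$\log r\ge k(n-4j)-\tfrac12k^2-O(n\log n)=\tfrac12(n-4j)^2-O(n\log n).$$

Next put $t=n-2j$ and take $k=\lfloor2t/3\rfloor$. By (9),
$$\rho^{2i}\kappa_i\le4(n+1)\,2^{-(it-i^2/2)},$$
and likewise for $i'$. We have $it-i^2/2\ge0$. Since $2t/3\le i'\le4t/3$, we also have $i't-i'^2/2\ge4t^2/9$. The left side of (11) is therefore at most $4(n+1)\,r\,2^{-2t^2/9}$, which gives the second bound. ∎

## 4 Inapproximability of the Stabilizer Polytope

### 4.1 Inapproximability of the Robustness of Magic

For $g\in G$, the affine function $4n\rho-\langle g,v(X)\rangle$ is nonnegative on $\rho\mathcal B_n$. It is thus nonnegative on every $\rho$-relaxation, and its values at the stabilizer states form row $g$ of $M_\rho$. Lemma 1, Proposition 2 and Theorems 6 and 7 now give the following.

**Theorem 8 (Size versus approximation factor).** *Let $0\le j\le n/2$.*

1. *We have*
$$\Phi(j)-O(n\log n)\le\log\mathrm{xc}_{\rm LP}(n,2^j)\le\tfrac12(n-j)^2+O(n).$$
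*For $j\le2n/5$, this gives $\log\mathrm{xc}_{\rm LP}(n,2^j)=\frac12(n-j)^2\pm O(n\log n)$.*

2. *We have*
$$\log\mathrm{xc}_{\rm SDP}(n,2^j)\ge\max\big\{\tfrac12(n-4j)_+^2,\ \tfrac29(n-2j)^2\big\}-O(n\log n).$$

*In particular, every LP or SDP lift of $\mathrm{STAB}_n$ has size at least $2^{n^2/2-O(n\log n)}$.*

### 4.2 Inapproximability in Trace Distance

A state with large robustness can be very close to $\mathrm{STAB}_n$. A constant error in trace distance therefore needs a different argument. Let $\mathrm{STAB}_n^\varepsilon$ be the set of Hermitian matrices within trace norm $\varepsilon$ of $\mathrm{STAB}_n$.

We will encode $\Omega(n\log n)$ bits in an $n$-qubit stabilizer state and test them with one measurement. As in the short-proof protocols of Aaronson et al. (2009), a given constraint is unlikely to be seen, but many constraints are seen in total.

We begin with the hard matrix. A *pseudodensity of degree $h$* is a function $D:\{0,1\}^m\to\mathbb R$ with $\mathbb ED=1$ and $\mathbb E[Dq^2]\ge0$ for every polynomial $q$ of degree at most $h/2$. Let $N_\eta$ be the Boolean noise operator with correlation $\eta$.

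**Theorem 9 (Kothari and Lin, 2026, Theorem 1.10).** *Let $f:\{0,1\}^m\to[0,1]$, $0<\eta<1$ and $0<\gamma\le1$. Let $D$ be a pseudodensity of degree $h\le m$ with $\mathbb E[D\,N_\eta f]<-\gamma$. Let $N\ge2m$, and let $2\le p\le\lceil h/4\rceil$ be an integer. The matrix with entries $f(x_S)$, for $x\in\{0,1\}^N$ and $m$-subsets $S\subseteq[N]$ read in increasing order, has PSD rank at least*
$$\left(\frac{Nh\log(1/\eta)}{Cmp\log^2p}\right)^{p/2}\frac{\gamma}{2\|D\|_\infty\sqrt{\mathbb Ef}},$$
*where $C$ is an absolute constant.*

For all large $m$, there is a system $\mathcal C$ of at least $m$ three-variable parity constraints on $m$ Boolean variables with the following properties.

- The fraction $\mathrm{viol}(z)$ of violated constraints is at least $2/5$ for every assignment $z$.
- Each variable occurs in at most $\log^2m$ constraints.
- Some pseudodensity $D$ of even degree $h=\Omega(m)$ has $\mathbb E[D\cdot\mathrm{viol}]=0$.

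A random system of large constant density has these properties with high probability. The first two follow from Chernoff bounds, and the third is due to Grigoriev (2001) and Schoenebeck (2008). After discarding the Fourier coefficients of $D$ above degree $h$, we may assume that $\|D\|_\infty\le2^m$.

Consider *tables* $w_1,\dots,w_m:\{0,1\}^t\to\{0,1\}$ and *pointers* $\xi_1,\dots,\xi_m\in\{0,1\}^t$. Define
$$F(w,\xi)=\mathrm{viol}\big(w_1(\xi_1),\dots,w_m(\xi_m)\big)-\tfrac1{10}.$$

**Lemma 10.** *If $m$ is large and $t\ge\frac1{15}\log m$, then $\operatorname{rank}_{\rm psd}(F)\ge2^{\Omega(mt)}$.*

*Proof.* Let $f=\mathrm{viol}-1/10$ and $\eta=0.99$. Then
$$\mathbb E[D\,N_\eta f]=\tfrac12(1-\eta^3)-\tfrac1{10}<-0.08 .$$
Apply Theorem 9 with $N=m2^t$ and $p=\lceil h/4\rceil$. The matrix $f(x_S)$ has PSD rank at least
$$2^{-O(m)}\big(\Omega(2^t/\log^2m)\big)^{\Omega(m)}=2^{\Omega(mt)}.$$

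Divide $[N]$ into $m$ intervals of length $2^t$. Classify the sets $S$ by how many elements they have in each interval. There are at most $4^m$ classes. Within one class, the $i$th element of $S$ lies in a fixed interval. Take its position in that interval as $\xi_i$, and take the restriction of $x$ to the interval as $w_i$. Then $f(x_S)=F(w,\xi)$.

Each class thus gives a matrix of PSD rank at most $\operatorname{rank}_{\rm psd}(F)$. Since PSD rank is subadditive over the classes, the lemma follows. ∎

**Theorem 11 (Inapproximability in trace distance).** *Let $0<\varepsilon\le1/25$, and let $\mathrm{STAB}_n\subseteq K\subseteq\mathrm{STAB}_n^\varepsilon$. Every SDP lift of $K$ has size*
$$2^{\Omega(n\min\{n,\ \log(n/\varepsilon)\})}.$$

*Proof.* Set
$$t=\min\big\{\lfloor\tfrac1{14}\log(n/\varepsilon)\rfloor,\ \lfloor n/12\rfloor\big\},\qquad\ell=\lfloor n/(12t)\rfloor,\qquad m=t\ell .$$
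Then $n/24\le m\le n/12$. Tracing out surplus qubits preserves the hypotheses and does not increase the size of a lift. We therefore work on $n'=12t\ell$ qubits.

*Step 1: The encoding.* Split the qubits into three registers of $\ell$ blocks each. A block holds a pair $(x,y)\in\mathbb F_2^{2t}\times\mathbb F_2^{2t}$. Index the pointers by $(u,a)\in[\ell]\times[t]$.

Given $\xi$, let $R_u$ be the $t\times t$ matrix whose $a$th column is $\xi_{(u,a)}$. Put
$$Q_u=\begin{pmatrix}0&R_u^{\mathsf T}\\R_u&0\end{pmatrix},\qquad V_u=\{(x,Q_ux):x\in\mathbb F_2^{2t}\},\qquad V=\bigoplus_uV_u .$$
Let $s_\xi$ be the stabilizer state given by the uniform superposition over $V^3$. The pointer $\xi_{(u,a)}$ consists of the last $t$ bits of $Q_ue_a$.

*Step 2: Forcing a product structure.* Define three projectors.

- $G_1=I-\mathbb E_CU_C$. Here $C$ is uniform in $\mathrm{GL}_3(\mathbb F_2)$, and $U_C$ permutes basis strings by applying $C$ to the three registers.
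- $G_2$ projects onto the basis strings for which some block has $x\cdot y=1$.
- $G_3$ projects onto the Hadamard basis strings for which the sum of $x\cdot y$ over all $3\ell$ blocks is $1$.

All three have expectation zero in $s_\xi$. For $G_2$, this holds because $Q_u$ is symmetric with zero diagonal. For $G_3$, we use in addition that $V_u^\perp=\{(Q_uy,y)\}$.

Conversely, suppose that a pure stabilizer state $s$ has $\operatorname{Tr}(G_is)<1/4$ for $i=1,2,3$. Let $\mathcal A$ be its support in the computational basis. We claim that
$$\mathcal A=\Big(\bigoplus_uV_u\Big)^3\quad\text{for some linear subspaces }V_u\text{ of dimension }2t.\tag{12}$$

If some $C$ moves $\mathcal A$, then at least half of all $C$ do. For each of these, $|\mathcal A\cap C\mathcal A|\le|\mathcal A|/2$, so $|\operatorname{Tr}(U_Cs)|\le1/2$. This would give $\operatorname{Tr}(G_1s)\ge1/4$. Hence $\mathcal A$ is invariant under $\mathrm{GL}_3(\mathbb F_2)$.

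An element $C$ of order seven satisfies $\sum_{i=0}^6C^i=0$. A sum of seven points of $\mathcal A$ lies in $\mathcal A$, so $\mathcal A$ contains $0$ and is linear. As $\mathrm{GL}_3(\mathbb F_2)$ generates the full matrix algebra, $\mathcal A=V^3$ for some subspace $V$.

A nonzero polynomial function of degree at most two on an affine space over $\mathbb F_2$ is nonzero on at least a quarter of the points. The bound for $G_2$ therefore makes $x\cdot y$ vanish on the projection $V_u$ of $V$ to each block. This quadratic form is nondegenerate, so $\dim V_u\le2t$.

Likewise, the bound for $G_3$ makes a nondegenerate quadratic form vanish on the Hadamard support of $s$. The direction space of that support is isotropic for the associated bilinear form, so its dimension is at most $n'/2$. By the uncertainty principle, the sizes of the two supports have product at least $2^{n'}$. Thus $\dim\mathcal A\ge n'/2$, that is, $\dim V\ge2t\ell$. Together with $V\subseteq\bigoplus_uV_u$, this proves (12).

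*Step 3: Testing the constraints.* Fix the tables $w$. Consider a constraint $c\in\mathcal C$ with variables $(u_k,a_k)$ for $k=1,2,3$. In a basis string, inspect block $u_k$ of register $k$ for each $k$. Say that $c$ *fails* if either of the following holds.

- Some inspected block is $(0,y)$ with $y\ne0$.
- The inspected blocks are $(e_{a_k},y_k)$, and using the last $t$ bits of each $y_k$ as a pointer into the corresponding table violates $c$.

Put $\pi=2^{-6t}$. Define the diagonal observable
$$X_w=\frac1{\pi|\mathcal C|}\sum_{c\in\mathcal C}\mathbf 1[c\text{ fails}].$$
In the state $s_\xi$, a violated constraint fails with probability $\pi$, and a satisfied one never fails. So
$$\operatorname{Tr}(X_ws_\xi)=F(w,\xi)+\tfrac1{10}.\tag{13}$$

Now measure a state satisfying (12) in the computational basis. The $3\ell$ blocks are independent, and each is uniform in its subspace $V_u$. If $V_u$ contains no nonzero vector $(0,y)$, it is the graph of a linear map, and we read pointers from it as in Step 1. For the other blocks, choose pointers arbitrarily.

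Every constraint violated by these pointers fails with probability at least $\pi$. Indeed, if it involves a block of the second kind, it fails with probability at least $2^{-2t}$. Therefore $\mu=\mathbb EX_w\ge2/5$.

Each constraint shares an inspected block with at most $3t\log^2m$ constraints, itself included. Constraints with no common inspected block fail independently. Hence
$$\mathbb EX_w^2\le\mu^2+\beta\mu,\qquad\text{where}\quad\beta=\frac{3t\log^2m}{\pi|\mathcal C|}\le\frac{72\log^2n}{\sqrt{n\varepsilon}} .$$
Put $\theta=1+\beta$. Then $\varepsilon\theta\le1/20$ for large $n$. By Cauchy–Schwarz,
$$\mathbb E\frac{X_w}{\theta+X_w}\ge\frac{\mu^2}{\theta\mu+\mathbb EX_w^2}\ge\frac{\mu}{\theta+\mu+\beta}\ge\frac1{5\theta}.$$

Consider the observable
$$H_w=G_1+G_2+G_3+X_w(\theta I+X_w)^{-1}.$$
It satisfies $0\preceq H_w\preceq4I$. Steps 2 and 3 show that its expectation is at least $1/(5\theta)$ in every stabilizer state.

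*Step 4: Factorizing $F$.* Let $K$ have an SDP lift of size $r$. Its intersection $K'$ with the density matrices has a lift of size at most $r+2d$, and $K'$ contains every $s_\xi$. For $\sigma\in K'$,
$$\operatorname{Tr}(H_w\sigma)\ge\frac1{5\theta}-2\varepsilon\ge\frac1{10\theta}.$$
Since $X_w(\theta I+X_w)^{-1}\preceq X_w/\theta$ and $\sigma\succeq0$, the affine function
$$\sigma\longmapsto\operatorname{Tr}\big[\big(\theta(G_1+G_2+G_3)+X_w\big)\sigma\big]-\tfrac1{10}$$
is nonnegative on $K'$. By (13), its value at $s_\xi$ is $F(w,\xi)$.

Lemmas 1 and 10 give $r+2d+1\ge2^{\Omega(nt)}$. As $t$ tends to infinity with $n$, the term $2d+1$ is negligible. ∎

## 5 Concluding Remarks

Up to a lower-order term in the exponent, listing all stabilizer states is an optimal way to describe their convex hull by an LP or SDP. For LPs, Proposition 2 is optimal in the same sense for every approximation factor up to $d^{2/5}$. Semidefinite constraints cannot remove the $\exp(n^2)$ barrier for factors up to $d^{1/2-\epsilon}$, and they cannot give polynomial size even at constant trace distance.

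Three questions remain.

1. We have not determined the LP exponent for factors above $d^{2/5}$. Our lower bound vanishes at $\sqrt d$, while Proposition 2 reaches polynomial size only for factors near $d$.
2. For exponential factors, our SDP bound does not match the LP bound, so SDPs might have a smaller leading constant.
3. At constant trace distance, the logarithm of the optimal size lies between $\Omega(n\log n)$ and $O(n^2)$. We do not know which end is correct.
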